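\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bracket}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sum-product for real Lie groups by elimination of scalars}
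\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the discretized sum-product theorem of He and de Saxcé for representations of Lie groups with no trivial composition factor.
It uses no earlier sum-product estimate and no induction on the length of the representation.
We show directly that boundedly many sums and products of the acting matrices approximate a whole segment of scalar matrices.
\end{abstract}

\section{Introduction}

We fix a connected real Lie group $G$ with a left-invariant Riemannian metric, and give its quotients the induced distances.
In any metric space, $B(x,\rho)$ is a closed ball, $A^{(\rho)}$ is the $\rho$-neighborhood of a set $A$, and $N(A,\rho)$ is the least number of balls of radius $\rho$ that cover $A$.
Vector spaces are real and finite-dimensional, and spaces of endomorphisms carry the operator norm.
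We write $A^k$ for a product set and $A^{\times k}$ for a Cartesian power.

\subsection{Sum-product theorem for representations}

Let $V$ be a normed $G$-module.
It is of class $\cP(G)$ if none of its Jordan-Hölder factors is trivial.
Given $A\subset G$ and $X\subset V$, the set $\bracket{A,X}_s$ consists of the vectors that can be formed from at most $s$ elements of $A$ and $X$ by addition, subtraction and the action of $G$.
A set is \emph{$\rho$-away} from a family of subsets if, for each member of the family, it has a point at distance at least $\rho$ from that member.
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[He--de Saxcé {\cite[Theorem 1.1]{HS}}]\label{main}
For every $V\in\cP(G)$, there is a neighborhood $U$ of the identity in $G$ with the following property.
Given $\eps_0,\kappa>0$, one can find $s\geq1$ and $\eps>0$ such that, for all small enough $\delta>0$, if $A\subset U$ and $X\subset B_V(0,1)$ satisfy
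\begin{enumerate}
\item $N(\pi_{G/H}(A),\rho)\geq\delta^\eps\rho^{-\kappa}$ for all $\rho\geq\delta$ and all proper closed connected normal subgroups $H$, where $\pi_{G/H}$ is the quotient map,
\item $A$ is $\delta^\eps$-away from proper closed connected subgroups,
\item $X$ is $\delta^\eps$-away from proper submodules,
\end{enumerate}
then
\[B_V(0,\delta^{\eps_0})\subset\bracket{A,X}_s^{(\delta)}.\]
\end{theorem}

The same argument gives the refinement \cite[Theorem 2.3]{HS}, in which (i) and (ii) are weakened; this is Theorem~\ref{refined} below.

The proof in \cite{HS} is an induction on the length of $V$.
Its base case comes from He's sum-product theorem in simple algebras and his effective Wedderburn theorem \cite{He}.
The former rests on a theorem of Bourgain and Gamburd in $\mathbb{C}^n$ \cite{BG}, which extends Bourgain's work on the line \cite{B03,B10}.
Short proofs have since been found on the line, by Guth, Katz and Zahl \cite{GKZ} and by O'Regan, Shmerkin and Wang \cite{OSW}, and in division algebras, by de Saxcé \cite{S25} and O'Regan \cite{OR}.
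We know of no such proof for matrix algebras or general representations.

None of these results is used here.
Beyond linear algebra, Fourier inversion and basic Lie theory, we need only \L ojasiewicz's inequality, whose role is to translate the assumptions into a statement about matrices.

\subsection{Scalars in rings of matrices}

We identify a real number with the corresponding scalar in $\End(V)$.
For $R\subset\End(V)$, let $\bracket{R}_s$ be the set of elements obtained by adding and multiplying at most $s$ elements of $R\cup(-R)\cup\{0,\pm1\}$, counted with repetition.
For $\bt\in\R^m$ and a tuple $\ba=(a_1,\dots,a_m)$ of vectors or matrices, put $\bt\cdot\ba=\sum_k t_ka_k$.
All the sum-product content of Theorem~\ref{main} lies in the next statement, which assumes nothing about the algebra generated by $R$.

\begin{theorem}[Bounded generation of scalars]\label{scalars}
Given $d,m,K\geq1$ and $\kappa,\eps_0>0$, there are $s\geq1$ and $\eta>0$ for which the following is true when $\delta$ is small enough.
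Let $V$ be a normed space of dimension $d$ and $R\subset B_{\End(V)}(0,K)$.
Suppose that for every $\rho\in[\delta,\delta^\eta]$ there is a finite set $\cF_\rho\subset R^{\times m}$, of cardinality at least $\rho^{-\kappa}$, such that
\[\max_{\bt\in[0,1]^m}\bigl|\det\bigl(\bt\cdot(\ba-\bb)\bigr)\bigr|\geq\rho
\qquad\text{for all distinct }\ba,\bb\in\cF_\rho.\]
Then
\[[-\delta^{\eps_0},\delta^{\eps_0}]\subset\bracket{R}_s+B_{\End(V)}(0,s\delta).\]
\end{theorem}

We follow the plan devised by Edgar and Miller \cite{EM} for Borel subrings of $\R$ and made quantitative in \cite{OSW}: first allow a few auxiliary real coefficients, then remove them one by one.
In those papers, a coefficient is removed by multiplying through by one non-zero entry of a linear relation.
Among matrices such an entry may be singular, so we use the linear span of all relations instead.

Here is a model of our argument.
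Let $R$ be a subring of $\End(V)$, let $t\in\R$, and suppose that every $x\in\R$ can be written $x=\sigma_0(x)+t\sigma(x)$, where $\sigma_0,\sigma\colon\R\to R$ are locally bounded.
Put $L=\{c\in R\mid tc\in R\}$.
For $c\in L$ we have $xc=\sigma_0(x)c+\sigma(x)(tc)\in R$, so $R$ contains the linear span of $L$.
Modulo this span, $\sigma$ is additive and locally bounded, hence linear.
Thus $x$ is congruent to $\sigma_0(x)+\sigma(tx)$, and so $x\in R$.

Theorem~\ref{scalars} is proved in Section~\ref{sec:scalars}, and Theorem~\ref{main} in Section~\ref{sec:modules}.

\subsection{Applications}

For $d=m=1$, Theorem~\ref{scalars} is a bounded generation form of Bourgain's theorem.
In \cite[Section 3]{HS}, the product theorem in perfect Lie groups is derived from Theorem~\ref{refined}.
We do not repeat that derivation, but note that it needs no other sum-product input, so the product theorem also becomes independent of \cite{B03,B10,BG,He}.

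\section{Bounded generation of scalars}\label{sec:scalars}

This section is devoted to Theorem~\ref{scalars}.
We shall repeatedly use Auerbach's classical choice of a basis, in the following form.

\begin{lemma}\label{box}
If $S$ is a non-empty bounded subset of a vector space of dimension $D$, there are $e_1,\dots,e_D\in S$ such that $S\subset\sum_j[-2,2]e_j$.
\end{lemma}
\begin{proof}
Among the bases of the span of $S$ made of elements of $S$, take one whose determinant is, in absolute value, at least half the supremum.
Apply Cramer's rule, and complete the list with arbitrary elements of $S$.
\end{proof}

\subsection{Adjoining scalars}

We first fill a ball with the help of auxiliary coefficients, by averaging as in Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}.
It is essential that the number $n$ of coefficients does not depend on $\eta$.
Here $\R^D$ has its Euclidean norm $|\cdot|$ and inner product $(\cdot\,,\cdot)$.

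\begin{proposition}[Adjoining scalars]\label{adjoin}
Given $D,m\geq1$ and $\kappa\in(0,1]$, there is $n\geq 1$ such that the following holds for every $\eta\in(0,1)$ and all small enough $\delta$.
Let $Y\subset B_{\R^D}(0,\delta^{-\eta})$.
Suppose that for every $\rho\in[\delta,\delta^\eta]$ there is a finite set $\cG_\rho\subset Y^{\times m}$, of cardinality at least $\rho^{-\kappa}$, such that for all distinct $\ba,\bb\in\cG_\rho$,
\begin{equation}\label{separated}
\forall\xi\in\R^D,\quad\max_k|(\xi,a_k-b_k)|\geq\rho|\xi|.
\end{equation}
Then there are $t_1,\dots,t_n\in[0,1]$ with
\[B(0,\delta^{3\eta})\subset t_1Y'+\dots+t_nY'+B(0,\delta),\]
where $Y'$ is the sum of $J=1+\lfloor\log_2(1/\eta)\rfloor$ copies of $Y-Y$.
\end{proposition}

\begin{proof}
Implied constants may depend on $D,m,\kappa,\eta$.
Put $\rho_j=\delta^{2^j\eta}$ for $0\leq j<J$.
These scales lie in $[\delta,\delta^\eta]$, and the intervals $[\rho_j^{-2},\rho_j^{-4}]$ cover $[\delta^{-2\eta},\delta^{-2}]$.

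For $\bt\in[0,1]^m$, let $\mu_{j,\bt}$ be the law of $\bt\cdot(\ba-\bb)$, where $\ba,\bb$ are independent and uniform in $\cG_{\rho_j}$.
Its Fourier transform takes values in $[0,1]$.
Separating the event $\ba=\bb$ and using \eqref{separated} otherwise, we get
\[\int_{[0,1]^m}\widehat{\mu_{j,\bt}}(\xi)\dd\bt
=\mathbb{E}\prod_{k=1}^m\int_0^1e^{-2\pi iu(\xi,a_k-b_k)}\dd u
\leq\rho_j^\kappa+\frac1{\rho_j|\xi|}.\]
This is at most $2|\xi|^{-\kappa/4}$ when $\rho_j^{-2}\leq|\xi|\leq\rho_j^{-4}$.
Hence the convolution $\mu_\bt=\mu_{0,\bt}*\dots*\mu_{J-1,\bt}$ satisfies
\begin{equation}\label{decay}
\int_{[0,1]^m}\widehat{\mu_\bt}(\xi)\dd\bt\leq2|\xi|^{-\kappa/4}
\qquad\text{for }\delta^{-2\eta}\leq|\xi|\leq\delta^{-2}.
\end{equation}

Fix a smooth probability density $\varphi$ supported in $B(0,1)$ with $\hat\varphi\geq0$, and let $\varphi_\delta(x)=\delta^{-D}\varphi(x/\delta)$.
Set $q=\lceil8D/\kappa\rceil$, take $\bt_1,\dots,\bt_q$ independent and uniform in $[0,1]^m$, and put
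\[f=\varphi_\delta*\mu_{\bt_1}*\dots*\mu_{\bt_q}.\]
Then $\hat f\geq0$, and $\mathbb{E}\hat f(\xi)\ll|\xi|^{-2D}$ whenever $|\xi|\geq\delta^{-2\eta}$.
Indeed, this follows from \eqref{decay} if $|\xi|\leq\delta^{-2}$, and from $\hat\varphi(\delta\xi)\ll(\delta|\xi|)^{-4D}$ otherwise.
So we can fix $\bt_1,\dots,\bt_q$ such that
\[T:=\int_{|\xi|\geq\delta^{-2\eta}}\hat f(\xi)\dd\xi\ll\delta^{2D\eta}.\]
On the other hand, $f$ is a probability density supported in a ball of radius $O(\delta^{-\eta})$, so $f(0)=\int\hat f=\max f\gg\delta^{D\eta}$.
For $|x|\leq\delta^{3\eta}$ and $\delta$ small, it follows that
\[f(0)-f(x)=\int\hat f(\xi)\bigl(1-\cos2\pi(\xi,x)\bigr)\dd\xi\leq2\pi\delta^\eta f(0)+2T<f(0).\]
Thus $x$ lies in the support of $f$.
This is the desired inclusion, with $t_1,\dots,t_n$ the $n=qm$ coordinates of $\bt_1,\dots,\bt_q$.
\end{proof}

\subsection{Eliminating scalars}

The next proposition is the heart of the proof.
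It is an exact statement: no scale $\delta$ appears, and the constant does not depend on the size of $R$.

\begin{proposition}[Eliminating scalars]\label{eliminate}
Let $R\subset\End(V)$ be bounded, let $t_1,\dots,t_n\in[0,1]$ and $r\in(0,\frac12]$, and assume that
\[[-r,r]\subset R+t_1R+\dots+t_nR.\]
Then $[-r^C,r^C]\subset\bracket{R}_C$ for some integer $C\geq1$ depending only on $n$ and $\dim V$.
\end{proposition}

\begin{proof}
There is nothing to prove if $n=0$.
For $n\geq1$, write $D=\dim\End(V)$, $t_0=1$, $t=t_n$, and
\[M_s=\sum_{i=0}^{n-1}t_i\bracket{R}_s.\]
By induction on $n$, it is enough to show that $[-r^C,r^C]\subset M_C$ for some $C=C(n,D)$.
Note that $\bracket{R}_s\subset M_s$, and that $M_s+M_{s'}$ and $\bracket{R}_sM_{s'}$ are contained in $M_{s+s'}$, the latter because scalars are central.

Choose maps $\sigma_0,\dots,\sigma_n\colon[-r,r]\to R$ such that
\begin{equation}\label{section}
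x=\sum_{i=0}^nt_i\sigma_i(x).
\end{equation}
Write $\sigma=\sigma_n$, and let
\[L=\{c\in\bracket{R}_3\mid tc\in M_3\}.\]
This set is bounded and contains $0$.

\medskip
\noindent\underline{First step:} Real multiples of elements of $L$ can be written without $t$.

Indeed, for $c\in L$ and $|x|\leq r$,
\begin{equation}\label{multiples}
xc=\sum_{i<n}t_i\sigma_i(x)c+\sigma(x)(tc)\in M_8.
\end{equation}

\noindent\underline{Second step:} Up to such multiples, so can the whole segment.

By Lemma~\ref{box}, there are $c_1,\dots,c_D\in L$ with $L\subset P:=\sum_j[-2,2]c_j$.
If $x$, $y$ and $x+y$ lie in $[-r,r]$, then \eqref{section} gives
\[t\bigl(\sigma(x+y)-\sigma(x)-\sigma(y)\bigr)=-\sum_{i<n}t_i\bigl(\sigma_i(x+y)-\sigma_i(x)-\sigma_i(y)\bigr)\in M_3,\]
so that $\sigma(x+y)-\sigma(x)-\sigma(y)\in L\subset P$.
Lemma~\ref{additive} below, applied to $u\mapsto\sigma(ux)$, yields $t\sigma(x)\in\sigma(tx)+2P$.
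Substituting in \eqref{section}, we obtain
\begin{equation}\label{modulo}
[-r,r]\subset M_2+\sum_j[-4,4]c_j.
\end{equation}

\noindent\underline{Third step:} We shrink the coefficients in \eqref{modulo} so that \eqref{multiples} applies.

Take $a_1,\dots,a_D\in R$ with $R\subset\sum_k[-2,2]a_k$.
Call an element of $R-R$ \emph{short} if it belongs to $\sum_k[-\frac r4,\frac r4]a_k$.
Multiplying \eqref{modulo} on the left by a short element $b$ and using \eqref{multiples}, we find
\begin{equation}\label{short}
[-r,r]\,b\subset M_4+\sum_{j,k}a_k\,[-r,r]c_j\subset M_{4+9D^2}.
\end{equation}
Cutting $[-2,2]$ into $\lceil16/r\rceil$ equal intervals, we partition $R$ into at most $\lceil16/r\rceil^D$ classes, within each of which all differences are short.
Let $Q=\lceil16/r\rceil^{D(n+1)}$.
Among the $Q+1$ points $0,r/Q,2r/Q,\dots,r$, there are two, $y>y'$, such that $b_i=\sigma_i(y)-\sigma_i(y')$ is short for every $i=0,\dots,n$.
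By \eqref{section} and \eqref{short}, for all $|x|\leq r$,
\[x(y-y')=\sum_{i=0}^n(t_ix)\,b_i\in M_{(n+1)(4+9D^2)}.\]
Since $r(y-y')\geq r^2/Q\geq r^{2+6D(n+1)}$, the proof is complete.
\end{proof}

It remains to justify the lemma used in the second step.
Its proof is Hyers' doubling argument \cite{Hyers}.
Almost additive maps also occur, for a different purpose, in the induction step of \cite{HS}.

\begin{lemma}\label{additive}
Let $P$ be a compact convex symmetric subset of a vector space $E$.
Let $\psi\colon[0,1]\to E$ be a bounded map such that $\psi(u+v)-\psi(u)-\psi(v)\in P$ whenever $u,v,u+v\in[0,1]$.
Then $u\psi(1)-\psi(u)\in2P$ for all $u\in[0,1]$.
\end{lemma}
\begin{proof}
The map $g(u)=u\psi(1)-\psi(u)$ satisfies $g(1)=0$ and $g(u)+g(v)-g(u+v)\in P$.
If $u\leq\frac12$, then $2g(u)-g(2u)\in P$.
If $u>\frac12$, subtracting the relations for the pairs $(u,1-u)$ and $(2u-1,1-u)$ gives $2g(u)-g(2u-1)\in2P$.
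So the bounded set $\Gamma=g([0,1])$ satisfies $\Gamma\subset\frac12\Gamma+P$.
By iteration $\Gamma\subset2^{-k}\Gamma+2P$ for all $k$, whence $\Gamma\subset2P$.
\end{proof}

\subsection{Proof of Theorem~\ref{scalars}}

The set $R$ may lie very close to a proper subalgebra, so we cannot expect to fill a ball for the operator norm.
We use instead a norm adapted to $R$, built from a bounded semigroup as in Rota and Strang \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{scalars}]
We may assume $\kappa,\eps_0\leq1$.
Let $D=d^2$.
Let $n$ be given by Proposition~\ref{adjoin} for the parameters $D$, $mD$, $\frac\kappa{d+1}$, and let $C$ be given by Proposition~\ref{eliminate} for $nD$ scalars.
Put
\[\eta=\frac{\eps_0}{(3d+4)C},\qquad\theta=\delta^\eta,\qquad R_1=R\cup B_{\End(V)}(0,\delta).\]
Implied constants depend only on $d,m,K,\kappa,\eps_0$.

\medskip
\noindent\underline{First step:} Choice of the norm.

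For small $\delta$ we have $\theta K\leq\delta^{\eta/2}$.
Hence the set
\[S=B_{\End(V)}(0,\delta)\cup\{1\}\cup\bigcup_{k\geq1}(\theta R)^k\]
lies in the unit ball and is closed under multiplication, and the terms with $k\geq2/\eta$ are already contained in $B_{\End(V)}(0,\delta)$.
Lemma~\ref{box} provides a basis $e_1,\dots,e_D\in S$ of $\End(V)$ with $S\subset\sum_j[-2,2]e_j$, and we have
\begin{equation}\label{basis}
e_j\in\lambda_j\bracket{R_1}_{O(1)}\quad\text{for some }\lambda_j\in[0,1].
\end{equation}
Let $|\cdot|$ be the Euclidean norm for which this basis is orthonormal.
As $S$ contains $1$, $\theta R$ and all the products $e_ie_j$,
\[|1|\ll1,\qquad|a|\ll\theta^{-1}\ \text{ for }a\in R,\qquad|xy|\ll|x|\,|y|\ \text{ for }x,y\in\End(V).\]

\noindent\underline{Second step:} We check \eqref{separated} for $Y=\bigcup_jRe_j$.

Let $\rho\in[\delta,\theta]$, let $\ba\neq\bb$ in $\cF_\rho$, and choose $\bt\in[0,1]^m$ so that $u=\bt\cdot(\ba-\bb)$ satisfies $|\det u|\geq\rho$.
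The operator norm of $u$ is $O(1)$, and hence so are the coefficients of its characteristic polynomial.
By the Cayley--Hamilton theorem,
\[|u^{-1}|\ll\rho^{-1}\max_{0\leq k<d}|u^k|\ll\rho^{-1}\theta^{-(d-1)}\leq\rho^{-d}.\]
Any $\xi\in\End(V)$ equals $u(u^{-1}\xi)$, and is therefore a linear combination of the $(a_k-b_k)e_j$ with coefficients $O(\rho^{-d}|\xi|)$.
Taking the inner product with $\xi$, we get, for small $\delta$,
\[\max_{k,j}|(\xi,a_ke_j-b_ke_j)|\geq\rho^{d+1}|\xi|.\]
So the tuples $(a_ke_j)_{k,j}$, for $\ba\in\cF_\rho$, are distinct and can serve as $\cG_{\rho^{d+1}}$.
Moreover $|y|\leq\theta^{-(d+1)}$ for $y\in Y$.
Thus Proposition~\ref{adjoin} applies in $(\End(V),|\cdot|)$, with $mD$, $\frac\kappa{d+1}$, $(d+1)\eta$ in place of $m$, $\kappa$, $\eta$.

\medskip
\noindent\underline{Third step:} Conclusion.

The $|\cdot|$-ball of radius $\theta^{3d+3}$ contains $[-r,r]$, where $r=\theta^{3d+4}$.
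The $|\cdot|$-ball of radius $\delta$ lies in $\sum_j[-\delta,\delta]e_j\subset\bracket{R_1}_D$.
By Proposition~\ref{adjoin} and \eqref{basis}, we therefore have
\[[-r,r]\subset R_2+\sum_{i=1}^n\sum_{j=1}^Dt_i\lambda_jR_2,\qquad\text{with }R_2=\bracket{R_1}_{O(1)}.\]
Since $r^C=\delta^{\eps_0}$, Proposition~\ref{eliminate} gives $[-\delta^{\eps_0},\delta^{\eps_0}]\subset\bracket{R_1}_{O(1)}$.
Finally, in an expression of bounded length in elements of $R_1$, replacing those of $B_{\End(V)}(0,\delta)$ by $0$ changes the value by $O(\delta)$ in operator norm.
\end{proof}

\section{Sum-product theorem in $G$-modules}\label{sec:modules}

We now deduce Theorem~\ref{main}, together with its refinement.
Let $\pi_V\colon G\to\GL(V)$ be the representation, $d=\dim V\geq1$, and $\g$ the Lie algebra of $G$.
Implied constants may depend on $G$ and $V$.

\subsection{A more precise statement}

By a \emph{proper connected stabilizer} we mean the identity component $(\Stab_GW)^\circ$ of the stabilizer of a subspace $W\subset V$ that is not a submodule.
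Subquotients of $V$ carry the induced norms.

\begin{theorem}[He--de Saxcé {\cite[Theorem 2.3]{HS}}]\label{refined}
Theorem~\ref{main} holds for any normed $G$-module $V$ if assumptions (i) and (ii) are replaced by the following:
\begin{enumerate}[label=(\roman*$'$)]
\item $V$ has a Jordan-Hölder sequence such that, for each of its factors $W$, the image $A_W$ of $A$ in $\End(W)$ satisfies $N(A_W,\rho)\geq\delta^\eps\rho^{-\kappa}$ for all $\rho\geq\delta$;
\item $A$ is $\delta^\eps$-away from proper connected stabilizers.
\end{enumerate}
\end{theorem}

Fix one Jordan-Hölder sequence of $V$, with factors $W_1,\dots,W_\ell$.
Let $\cA$ be the algebra spanned by $\pi_V(G)$, and $p_i\colon\cA\to\End(W_i)$ its action on $W_i$.
In both theorems, if $U$ is small enough, then
\begin{equation}\label{rich}
\forall i,\ \forall\rho\geq\delta,\quad N(p_i\pi_V(A),\rho)\gg\delta^\eps\rho^{-\kappa}.
\end{equation}
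For Theorem~\ref{main}, apply (i) to $H=(\ker p_i\pi_V)^\circ$, which is proper because $W_i$ is non-trivial.
The map $G/H\to\GL(W_i)$ is an immersion, hence bi-Lipschitz near the identity, and \eqref{rich} follows.
For Theorem~\ref{refined}, some factor $W$ in (i$'$) is isomorphic to $W_i$.
The action $p\colon\cA\to\End(W)$ has norm at most $1$ and the same kernel as $p_i$.
So $\norm{p(x)}\leq\dist(x,\ker p_i)\ll\norm{p_i(x)}$ for $x\in\cA$, which again gives \eqref{rich}.

Clearly (ii) implies (ii$'$).
It is therefore enough to work with \eqref{rich}, (ii$'$) and (iii).

\subsection{From scalars to balls}

The last two of these assumptions enter only through the following lemma, which is proved in the next subsection.

\begin{lemma}\label{words}
There are a relatively compact neighborhood $U$ of the identity in $G$ and integers $q,C\geq1$ with the following property.
Let $\beta\in(0,\frac12]$.
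Let $A\subset U$ be non-empty and $\beta$-away from proper connected stabilizers, and let $X\subset B_V(0,1)$ be $\beta$-away from proper submodules.
Then there are $v_1,\dots,v_d\in X$ and $w_1,\dots,w_q\in\cA$, each $w_j$ a possibly empty product of fewer than $d$ elements of $\pi_V(A)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $B_V(0,\beta^C)\subset\sum_{j,k}[-1,1]w_jv_k$;
\item if $\tau>0$ and $x_1,\dots,x_\ell\in\cA$ satisfy $\norm{p_i(x_i)}\geq\tau$ for all $i$, then
\[\max_{\bt\in[0,1]^{\ell q^2}}\Bigl|\det\sum_{i,j,k}t_{ijk}\,w_jx_iw_k\Bigr|\geq\beta^C\tau^d.\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{refined}]
Take $U,q,C$ from the lemma, with $U$ small enough for \eqref{rich}.
Let $K\geq1$ bound the norm of all products of at most $2d$ elements of $\pi_V(U)$.
Let $s$ and $\eta$ be given by Theorem~\ref{scalars} for the parameters $d$, $m=\ell q^2$, $K$, $\frac\kappa{4d}$ and $\frac{\eps_0}4$.
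Choose
\[\eps=\min\Bigl(\frac{\eta\kappa}{4d},\frac\eta C,\frac{\eps_0}{2C}\Bigr).\]
Apply Lemma~\ref{words} with $\beta=\delta^\eps$, and set $R=\bigcup_{j,k}w_j\pi_V(A)w_k$.
We claim that $R$ satisfies the assumption of Theorem~\ref{scalars} at scale $\delta^2$.

Let $\rho\in[\delta^2,\delta^{2\eta}]$ and $\tau=\rho^{1/(2d)}$, so that $\delta\leq\tau\leq\delta^{\eta/d}$.
By \eqref{rich} and the choice of $\eps$, for small $\delta$,
\[N(p_i\pi_V(A),\tau)\geq\tau^{-\kappa/2}=\rho^{-\kappa/(4d)}.\]
So for each $i$ there are elements $a_{i,h}\in\pi_V(A)$, $1\leq h\leq\lceil\rho^{-\kappa/(4d)}\rceil$, whose images under $p_i$ are $\tau$-separated.
Let $\cF_\rho$ consist of the tuples $\ba_h=(w_ja_{i,h}w_k)_{i,j,k}$.
For $h\neq h'$, property (b) with $x_i=a_{i,h}-a_{i,h'}$ gives
\[\max_\bt\bigl|\det\bigl(\bt\cdot(\ba_h-\ba_{h'})\bigr)\bigr|\geq\delta^{C\eps}\rho^{1/2}\geq\rho.\]
This proves the claim, and consequently
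\[[-\delta^{\eps_0/2},\delta^{\eps_0/2}]\subset\bracket{R}_s+B_{\End(V)}(0,s\delta^2).\]
By (a), every $v\in B_V(0,\delta^{\eps_0})$ can be written $v=\sum_{j,k}\lambda_{jk}w_jv_k$ with $|\lambda_{jk}|\leq\delta^{\eps_0/2}$.
Replace each $\lambda_{jk}$ by an element of $\bracket{R}_s$ within $s\delta^2$ of it, and expand.
The result lies in $\bracket{A,X}_{s'}$ for some $s'=O_s(1)$.
Its distance to $v$ is $O(s\delta^2)$, which is less than $\delta$ for small $\delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{words}}

As in \cite{S15,He,HS}, we pass from qualitative statements to polynomial bounds by means of \L ojasiewicz's inequality \cite{Loj} (see also \cite[Section 6]{BM}):
\emph{if $F$ is a real-analytic function on a normed space and $\Omega$ is a compact subset, there is $C>0$ such that}
\[\forall x\in\Omega,\quad|F(x)|\geq\tfrac1C\min\bigl(1,\dist(x,F^{-1}(0))\bigr)^C.\]

\begin{proof}[Proof of Lemma~\ref{words}]
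Choose $r_0>0$ so small that, for $y\in B_\g(0,2r_0)$, the derived action $\mathrm{d}\pi_V(y)$ is given by the logarithmic series in $\pi_V(e^y)-1$.
Let $U=\exp B_\g(0,r_0)$ and $\tilde A=\{y\in B_\g(0,r_0)\mid e^y\in A\}$.
Applying Lemma~\ref{box} to $\tilde A$ and to $X$, we get tuples $\by=(y_1,\dots,y_{\dim G})$ and $\bv=(v_1,\dots,v_d)$.
For any tuple $\by'$ in $\g$ of the same length as $\by$, let $w_1(\by'),\dots,w_q(\by')$ list the words of length less than $d$ in the $\pi_V(e^{y'_j})$, the empty word included.
We set $w_j=w_j(\by)$.

Let $c>0$ be a small constant.
In the first two steps, $\by'$ and $\bv'$ are arbitrary tuples whose entries are within $c\beta$ of those of $\by$ and $\bv$, and $w'_j=w_j(\by')$.

\medskip
\noindent\underline{First step:} The vectors $w'_jv'_k$ span $V$.

Suppose that a subspace $W\subset V$ is invariant under all the $\pi_V(e^{y'_j})$.
Then it is invariant under their logarithms, so the span of the $y'_j$ lies in the Lie algebra of $\Stab_GW$.
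Every point of $\tilde A$ is within $O(c\beta)$ of this span, so every point of $A$ is within $O(c\beta)$ of $(\Stab_GW)^\circ$.
If $c$ is small, $W$ must be a submodule.

Now let $Z$ be a non-zero subspace of $V$.
The sum of its images under the words of length at most $k$ grows strictly with $k$ until it becomes invariant.
Hence $\sum_jw'_jZ$ is a submodule containing $Z$.
Taking preimages in $V$, we see that the same holds for subspaces of each $W_i$.
Finally, $X$ lies within $2dc\beta$ of the span of the $v'_k$, so no proper submodule contains this span.
The claim follows.

\medskip
\noindent\underline{Second step:} For any non-zero $z\in\End(W_i)$, the span $\Sigma$ of the maps $p_i(w'_j)\,z\,p_i(w'_k)$ contains an invertible element.

As $W_i$ is irreducible, the images of any non-zero vector under the $p_i(w'_j)$ span $W_i$.
Using this twice, we get $\Sigma f=W_i$ for every non-zero $f\in W_i$.
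We finish with a standard argument on spaces of matrices (compare \cite{Flanders}).
Let $u\in\Sigma$ have maximal rank, and let $uf_1,\dots,uf_h$ be a basis of its image.
If $uf_0=0$ for some $f_0\neq0$, choose $u'\in\Sigma$ with $u'f_0$ outside the image of $u$.
For small $\lambda\neq0$, the image of $u+\lambda u'$ contains the $h+1$ independent vectors $u'f_0$ and $uf_j+\lambda u'f_j$, $1\leq j\leq h$.
This contradicts maximality.

\medskip
\noindent\underline{Third step:} Quantitative bounds.

Fix a basis of $V$, and let $F(\by',\bv')$ be the sum of the squares of the $d\times d$ minors of the matrix with columns $w_j(\by')v'_k$.
For $z\in\End(W_i)$, let
\[F_i(\by',z)=\int_{[0,1]^{q^2}}\Bigl(\det\sum_{j,k}t_{jk}\,p_i(w_j(\by'))\,z\,p_i(w_k(\by'))\Bigr)^2\dd\bt.\]
These functions are defined and real-analytic for all values of their arguments, and they do not depend on $A$ or $X$.
Give product spaces the maximum norm.
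By the first two steps, $F$ has no zero within $c\beta$ of $(\by,\bv)$, and $F_i$ has no zero within $c\beta$ of $(\by,z)$ when $\norm z=1$.
These points stay in fixed compact sets, so \L ojasiewicz's inequality gives
\[F(\by,\bv)\geq\beta^{O(1)}\qquad\text{and}\qquad F_i(\by,z)\geq\beta^{O(1)}\quad\text{for }\norm z=1.\]
The first bound and Cramer's rule imply (a).

The determinant in (b) is the product of the polynomials
\[\Delta_h(\bt)=\det p_h\Bigl(\sum_{i,j,k}t_{ijk}\,w_jx_iw_k\Bigr),\qquad h=1,\dots,\ell.\]
Set $t_{ijk}=0$ for $i\neq h$ and use the second bound with $z=p_h(x_h)/\norm{p_h(x_h)}$.
This shows that $\max|\Delta_h|\geq\beta^{O(1)}\tau^{\dim W_h}$, the maximum being over the unit cube.
For polynomials of bounded degree in a fixed number of variables, one has $\max|\Delta_1\cdots\Delta_\ell|\gg\prod_h\max|\Delta_h|$, by compactness and because a product of non-zero polynomials is non-zero.
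As $\sum_h\dim W_h=d$, this proves (b).
\end{proof}

\end{document}
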